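# Untame negatively curved manifolds of finite volume, by one conformal change

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyễn Phan proved that in every dimension $n\ge2$ there are complete finite-volume manifolds with sectional curvature $K<-1$ and infinitely many ends. She also constructed two-ended examples with infinitely generated fundamental group. Her proof warps, rescales, glues and smooths infinitely many blocks. We give a short proof of both results: take a slowly growing cover of a closed hyperbolic manifold, and divide its metric by a power of the smoothed distance to a point.

## 1. Introduction

### Previous results

Gromov [G] proved that a complete finite-volume manifold with $-1\le K<0$ is *tame*, that is, it is the interior of a compact manifold with boundary. Eberlein [E] showed that for surfaces this fails without the lower curvature bound. The leading results of Nguyễn Phan's paper [NP] show that it fails in every dimension.

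* **[NP, Theorem 1].** For every $n\ge2$ there is a complete finite-volume $n$-manifold with $K<-1$ and infinitely many ends. In particular, it is not tame.
* **[NP, Theorem 2].** For every $n>2$ there is a complete, two-ended, finite-volume $n$-manifold with $K<-1$ whose fundamental group is not finitely generated. There are such manifolds whose ends are not quasi-isometric to rays.

See [B, §20] for a survey. The only earlier proof of these two theorems that I know is the original one.

### The result

We prove both theorems at once.

**Theorem.** *Let $n\ge2$, and let $E$ be a nonempty closed subset of the Cantor set $\{0,1\}^{\mathbb N}$. There is a connected, complete, smooth Riemannian $n$-manifold $(X,h)$ of finite volume with $K<-1$ such that:*

*(a) the space of ends of $X$ is homeomorphic to $E$;*

*(b) no connected open neighbourhood of an end has finitely generated fundamental group, and in particular $\pi_1X$ is not finitely generated;*

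*(c) no connected open neighbourhood of an end is quasi-isometric to a ray;*

*(d) no element of $\pi_1X$ acts on the universal cover as a parabolic isometry.*

*Moreover, $X$ covers a closed hyperbolic manifold, and $h$ is conformal to the lifted hyperbolic metric.*

An infinite $E$ gives [NP, Theorem 1], and a two-point $E$ gives [NP, Theorem 2]. Sections 2 and 3 contain the whole proof of the first of these. Section 4 adds (b) and (c). Section 5 proves (d), which is needed for neither theorem. The results of [NP] on curvature growth, cusp cross sections and visibility are not treated here.

### What is new

The main contribution is the proof. The argument in [NP, §§3, 6, 7] has five steps:

1. Cut a hyperbolic manifold along totally geodesic hypersurfaces.
2. Construct warped cusps on the pieces and compute their curvature.
3. Rescale infinitely many copies of a piece.
4. Choose truncations of the cusps inductively, so that the boundaries match and the union is complete.
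5. Smooth the infinitely many seams, keeping a uniform curvature bound.

We replace these steps by a covering space $(X,g)$ and the formula
$$h=(A+r)^{-8/5}\,g,$$
where $r$ is an average of the distance to a point and $A$ is a large constant. No metrics are glued, and the curvature is controlled by a single inequality.

The conclusion is also stronger. The metric is conformally hyperbolic, (d) holds, and (b) and (c) hold at every end. In the example of [NP] with an end not quasi-isometric to a ray, the other end is a cusp.

Several ideas are borrowed. Conformally shrinking an infinite *cyclic* cover appears in [NP, §5], where the idea is credited to Hamenstädt and its generality to Weinberger. Such a cover always has two ends. Conformal changes producing complete metrics of finite volume, with no curvature requirement, were studied by Zorich and Kesel'man [ZK]. Smoothing by averaging is classical [GW], and modelling manifolds on Schreier graphs is a familiar device (see, for example, [GL]). The observation here is that an irregular cover can branch infinitely often and still grow so slowly that one radial conformal factor suffices.

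### The closed manifold we start from

Besides textbook facts, the proof of the Theorem uses one result.

**Fact** (Lubotzky [L]). *For each $n\ge2$ there is a closed connected hyperbolic $n$-manifold $Y$ whose fundamental group maps onto the free group $F$ of rank three.*

Lubotzky proves that every standard arithmetic lattice in $SO(n,1)$ has a finite-index subgroup mapping onto a nonabelian free group. Take a cocompact such lattice. After passing to a further subgroup of finite index, the lattice is torsion-free and the free quotient has rank at least three. This gives the form stated above.

This input is no stronger than that of the original proof. That proof takes from [M, L] a compact connected hyperbolic manifold with three totally geodesic boundary components. The fundamental group of its double maps onto a free group of rank two, so a twofold cover of the double can serve as $Y$.

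## 2. The metric

**Proposition 1.** *Let $(X,g)$ be a connected Riemannian cover of a closed $n$-manifold $Y$ with $K\le-1$. Fix $o\in X$ and put $\delta=d_g(o,\cdot)$. Suppose that*
$$\operatorname{Vol}_g B(o,R)=O(R^s)\quad\text{as }R\to\infty,$$
*and let $0<\alpha\le1$ satisfy $s<n\alpha$. Then there is a smooth function $r\ge0$ on $X$ with $|r-\delta|\le1$ such that, for every sufficiently large $A\ge1$, the metric*
$$h=\rho^{-2}g,\qquad \rho=(A+r)^\alpha,$$
*is complete, has finite volume, and has $K_h<-1$.*

**Proof.** All derivatives and norms are taken with respect to $g$.

*The function $r$.* Lift $\delta$ to the universal cover $\widetilde Y$, where it is still $1$-Lipschitz. Choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. On $\widetilde Y$ define
$$\kappa(x,y)=\frac{\chi(d(x,y))}{\int\chi(d(x,z))\,dz},\qquad r(x)=\int\kappa(x,y)\,\delta(y)\,dy .$$
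By the Cartan–Hadamard theorem, $d$ is smooth off the diagonal, so $\kappa$ and $r$ are smooth. The kernel $\kappa$ is invariant under isometries, so $r$ descends to $X$.

We have $\int\kappa(x,y)\,dy=1$ for all $x$, and $|\delta(y)-\delta(x)|\le1$ on the support of $\kappa$. Hence $|r-\delta|\le1$ and
$$\|\operatorname{Hess}r(x)\|=\Big\|\int\operatorname{Hess}_x\kappa(x,y)\,\big(\delta(y)-\delta(x)\big)\,dy\Big\|\le\int\|\operatorname{Hess}_x\kappa(x,y)\|\,dy .$$
The right side descends to a continuous function on the compact manifold $Y$. Thus $\operatorname{Hess}r\le Cg$ for some constant $C>0$.

*Curvature.* The function $t\mapsto(A+t)^\alpha$ is increasing and concave, so
$$\operatorname{Hess}\rho\le\alpha(A+r)^{\alpha-1}\operatorname{Hess}r\le\frac CA\,\rho\,g .$$
Let $\sigma$ be a tangent plane with $g$-orthonormal basis $e_1,e_2$. The standard formula for a conformal change [Be, 1.159] gives
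$$
\begin{aligned}
K_h(\sigma)&=\rho^2K_g(\sigma)+\rho\sum_{i=1}^2\operatorname{Hess}\rho(e_i,e_i)-|\nabla\rho|^2\\
&\le-\rho^2\Big(1-\frac{2C}{A}\Big).
\end{aligned}
$$
Since $\rho\ge A^\alpha$, this is less than $-1$ as soon as $A\ge4C$ and $A^{2\alpha}>2$.

*Completeness.* The function $\delta$ is $1$-Lipschitz for $g$, and $\rho\le A+1+\delta$. Integrating along paths gives
$$d_h(x,y)\ \ge\ \Big|\log\frac{A+1+\delta(x)}{A+1+\delta(y)}\Big|. \tag{1}$$
So every $h$-bounded set is $g$-bounded, and therefore relatively compact. Hence $h$ is complete.

*Volume.* We have $d\mathrm{vol}_h=\rho^{-n}\,d\mathrm{vol}_g$ and $\rho\ge\delta^\alpha$. The shell $\{2^j\le\delta<2^{j+1}\}$ therefore has $h$-volume $O(2^{j(s-n\alpha)})$. This is summable over $j\ge0$, and the remaining set $\{\delta\le1\}$ is compact. ∎

## 3. The manifold

Fix $Y$ and $\pi_1Y\twoheadrightarrow F$ as in the Fact. Graphs carry the path metric with edges of length one. The *rose* is the graph with one vertex and three directed loops, coloured $1,2,3$. Its fundamental group is $F$.

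**Lemma 2.** *For every connected graph $G$ covering the rose, there are a connected Riemannian cover $(X,g)$ of $Y$ and a continuous quasi-isometry $q:G\to X$ that is injective on first homology.*

**Proof.** Write $G=\Lambda\backslash\widetilde G$, where $\widetilde G$ is the Cayley tree of $F$ and $\Lambda=\pi_1G\le F$. Let $\widehat Y\to Y$ be the connected regular cover with deck group $F$, and put $X=\Lambda\backslash\widehat Y$.

Extend an orbit map $F\to\widehat Y$ equivariantly over the edges to a continuous map $\widetilde G\to\widehat Y$. This is a quasi-isometry by the Švarc–Milnor lemma [BH, I.8.19]. Distances in both quotients by $\Lambda$ are given by $\inf_{\lambda\in\Lambda}d(x,\lambda y)$. Hence the induced map $q:G\to X$ is also a quasi-isometry.

The cover $\widehat Y\to X$ defines a homomorphism $\pi_1X\to\Lambda$. By equivariance it is a left inverse of $q_*:\Lambda\to\pi_1X$. Abelianizing shows that $q$ is injective on $H_1$. ∎

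**A slowly growing tree.** Start with the rooted tree whose vertices are the finite prefixes of the sequences in $E$. Each word of length $k\ge1$ is joined to its prefix of length $k-1$ by an edge *of level $k$*. There are at most $2^k$ such edges.

Replace every edge of level $k$ by a tripod whose three legs each consist of $4^k$ edges. Two tips of the tripod take the places of the old endpoints, and the third tip is left free. Call the resulting tree $T$. Its vertices have degree at most three.

Since $E$ is closed, the geodesic rays from the root correspond exactly to the sequences in $E$. Two rays share a long initial segment precisely when their sequences share a long prefix. So the space of ends of $T$ is $E$.

The ball of radius $4^k$ about the root lies in the tripods of level at most $k$. These have at most
$$1+\sum_{j=1}^k2^j\cdot3\cdot4^j\le4\cdot8^k$$
vertices. Thus the ball of radius $R$ has $O(R^{3/2})$ vertices.

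**From the tree to a cover.** Working outward from the root, colour the edges of $T$ with $1,2,3$ so that edges at a common vertex have different colours. Replace each edge by two oppositely directed edges of the same colour. At each vertex, add a directed loop of each missing colour.

In the resulting graph $G$, every vertex has exactly one incoming and one outgoing edge of each colour. So $G$ covers the rose. Choosing one edge from each pair embeds $T$ isometrically in $G$, and the image contains every vertex. Let $q:G\to(X,g)$ be given by Lemma 2, and let $o$ be the image of the root.

**Construction of $h$ and proof of (a).** The map $q|_T$ is a quasi-isometry of proper geodesic spaces. It therefore induces a homeomorphism of their spaces of ends [BH, I.8.29]. This proves (a).

It also follows that $B_g(o,R)$ is covered by $O(R^{3/2})$ balls of a fixed radius, centred at images of vertices. Each has volume at most that of a ball of the same radius in $\mathbb H^n$. Hence
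$$\operatorname{Vol}_gB(o,R)=O(R^{3/2}).$$
Since $\frac32<\frac45n$ for all $n\ge2$, Proposition 1 applies with $s=\frac32$ and $\alpha=\frac45$. The metric $h=(A+r)^{-8/5}g$ is complete, has finite volume, and has $K<-1$. ∎

Taking $E$ infinite, we have now proved [NP, Theorem 1].

## 4. The ends are neither tame nor rays

Fix an end of $X$, and let $c$ be the corresponding geodesic ray from the root of $T$. Let $U$ be a connected open neighbourhood of this end. This means that, for some compact $Q\subset X$, the set $U$ contains the component of $X\setminus Q$ in which $q(c)$ eventually lies. Since $q$ is continuous and proper, it maps into $U$ every connected subgraph of $G$ that meets $c$ and lies sufficiently far from the root.

**Proof of (b).** Each edge of $c$ was doubled to a cycle of length two in $G$. These cycles are linearly independent in $H_1(G)$, so their images are independent in $H_1(X)$. All but finitely many of the images lie in $U$. Thus $H_1(U)$ has infinite rank, and $\pi_1U$ is not finitely generated. ∎

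**Proof of (c).** Let $v_k$ be the free tip of the level-$k$ tripod traversed by $c$, and put $x_k=q(v_k)$. Then $x_k\in U$ for large $k$.

The vertex $v_k$ has distance $4^k$ from $c$, and distance at most $3\cdot4^k$ from the root. So there is $\varepsilon>0$ such that, for large $k$, the ball $B_g(x_k,\varepsilon4^k)$ misses $q(c)$. On this ball $\delta=O(4^k)$, and hence $\rho=O(4^{4k/5})$. Every path from $x_k$ to $q(c)$ must leave the ball. Therefore
$$d_h\big(x_k,q(c)\big)\ \ge\ \varepsilon'\,4^{k/5}\longrightarrow\infty \tag{2}$$
for some $\varepsilon'>0$.

Give $U$ either the restriction of $d_h$ or its own path metric, which is at least as large. Suppose that $f:U\to[0,\infty)$ is a quasi-isometry. A tail of $q(c)$ is an unbounded path in $U$, so its image under $f$ contains an unbounded sequence with bounded steps. Every point of $[0,\infty)$ is within a uniformly bounded distance of such a sequence. Hence every point of $U$ is within a uniformly bounded distance of $q(c)$. This contradicts (2). ∎

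Taking $E$ to have two points, we have now proved [NP, Theorem 2].

## 5. There are no parabolics

An isometry is *parabolic* if its displacement function does not attain its infimum. We prove (d) for every metric $h$ given by Proposition 1. As in [NP, §5], the reason is that displacement grows exponentially away from an axis, while $\rho$ grows at most linearly.

**Proof of (d).** Let $1\ne\gamma\in\pi_1X$. Since $\gamma\in\pi_1Y$ and $Y$ is closed, $\gamma$ translates a $g$-geodesic axis by some $\ell>0$. Let $\beta_0$ be the corresponding closed $g$-geodesic in $X$. Put $L=\operatorname{length}_h\beta_0$ and $m_0=\max_{\beta_0}\delta$.

Consider a loop $\beta$ freely homotopic to $\beta_0$ with $\operatorname{length}_h\beta\le L$, and put $m=\min_\beta\delta$. By (1), along $\beta$ we have
$$\rho\le A+1+\delta\le e^L(A+1+m). \tag{3}$$

Suppose that $m\ge m_0$. The loop $\beta$ lifts to a path from some point $x$ to $\gamma x$, and this path stays at $g$-distance at least $m-m_0$ from the axis. Since $K_g\le-1$, Jacobi field comparison shows that nearest-point projection to the axis has differential of norm at most $1/\cosh t$ at distance $t$. The projected path has length at least $\ell$. Together with (3), this gives
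$$\ell\cosh(m-m_0)\le\operatorname{length}_g\beta\le Le^L(A+1+m).$$

Thus $m$ is bounded independently of $\beta$. By (3), all these loops lie in one compact set. By the Arzelà–Ascoli theorem, the free homotopy class contains an $h$-shortest loop. So the $h$-displacement function of $\gamma$ attains its infimum. ∎

This completes the proof of the Theorem.

**Remark.** Let $\Sigma$ be a closed orientable surface of genus at least two. By Thurston's theorem, the mapping torus of a pseudo-Anosov homeomorphism of $\Sigma$ is hyperbolic [O]. Its infinite cyclic cover $\Sigma\times\mathbb R$ has linear volume growth. Proposition 1, with $s=\alpha=1$, and the argument above give it a complete finite-volume metric with $K<-1$ and no parabolics. This recovers [NP, Theorems 9 and 10] on the same covers used there.
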